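\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\q{\mathbf{q}}
\def\e{\mathbf{e}}
\def\ba{\mathbf{a}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Higher Fano varieties of arbitrary Picard number}
\author{Claude}
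\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct locally factorial terminal Fano varieties of any Picard number whose first $k$ Chern characters are positive, and Gorenstein terminal toric Fano varieties of any Picard number whose Chern characters are all positive. The former are fibred in complete intersections, and we prove that such a fibration is never $2$--Fano if its general fibre is smooth.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A Fano manifold $X$ is called \emph{$k$--Fano} when the Chern characters $\ch_1(X),\ldots,\ch_k(X)$ of its tangent bundle are positive. Conditions of this kind were introduced by A.~J.~de~Jong and J.~Starr \cite{dJS06,dJS07}, in connection with rational simple connectedness, and were then investigated by C.~Araujo and A.-M.~Castravet \cite{AC12,AC13}. All the $2$--Fano manifolds found in those papers and in \cite{A22} have Picard number one, and it is an open problem whether positivity of $\ch_2$ forces this.

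In this paper we answer the question in the negative for varieties with very mild singularities, and we exclude a large class of candidates for a smooth counterexample. Our results may be stated together as follows.

\begin{theorem}\label{thm:intro}
Fix integers $r,k,p\geq 2$.
\begin{enumerate}
\item There exists a $k$--Fano variety of Picard number $r$ which is a locally factorial and terminal local complete intersection, and whose singular locus has codimension at least $p$. Each of its singularities is a product of ordinary double points and a smooth germ.
\item Let $X$ be a Fano variety which is a relative complete intersection in a projective bundle over a local complete intersection variety $B$ covered by rational curves. If the general fibre of $X\to B$ is smooth of positive dimension, then $X$ contains a surface $S$ with $\ch_2(X)\cdot S\leq 0$.
\item There exists a $\Q$--factorial, Gorenstein and terminal toric Fano variety of Picard number $r$, with singular locus of codimension at least $p$, all of whose Chern characters are positive.
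\end{enumerate}
\end{theorem}

The three parts are Theorems~\ref{thm:lci}, \ref{thm:smooth} and \ref{thm:toric}, respectively. The meaning of Chern characters on singular varieties is recalled in \S~\ref{ssec:ch}. We stress that the problem for arbitrary \emph{smooth} Fano varieties is not solved here.

Let us compare these statements with earlier work. Products, projective bundles and blow-ups were examined in \cite{dJS06}, and complete intersections in products of projective spaces and in homogeneous spaces in \cite{AC13}. Part (2) extends the negative result for projective bundles to fibrations in complete intersections of any multidegree, with no positivity assumption on the equations in the direction of the base. For smooth toric varieties it has been conjectured that only projective spaces are $2$--Fano: see \cite{SSS} for dimension at most eight and \cite{A24} for an approach through primitive collections. The work closest to ours is that of H.~Sato and Y.~Suyama \cite{SS}, who found $\Q$--factorial toric varieties of higher Picard number with positive second Chern character and raised the question of how mild the singularities of such examples can be. As far as we recall, they later gave terminal examples and Gorenstein examples of Picard number two. In part (3) the two conditions hold simultaneously, for every Picard number and for all Chern characters at once. A locally factorial toric variety is smooth, and we know of no earlier locally factorial $2$--Fano variety of Picard number greater than one.

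\medskip
The mechanism behind part (1) is best seen in the Gale dual picture. Let $X$ be a complete intersection in a smooth toric variety. If the Cox variables have weights $\q_i$ and the equations have degrees $\mathbf{d}_l$, then
\begin{equation}\label{eq:ch}
j!\,\ch_j(X)=\sum_i\q_i^{\,j}-\sum_l\mathbf{d}_l^{\,j}\,.
\end{equation}
Expand this in generators of the nef chamber. Pure powers are easily made positive, by repeating the weights which generate the chamber. The difficulty lies in the mixed monomials. In rank two, a weight outside the chamber contributes negatively to the mixed term of $\ch_2$, and an equation of nef degree cannot repair this. But an equation whose degree lies \emph{outside} the chamber contributes positively. Such an equation vanishes along a toric stratum, and $X$ acquires singularities there. Part (1) shows that they can be kept very mild, and part (2) shows that they cannot be removed.

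\medskip
The paper is organized as follows. In \S~\ref{sec:prelim} we fix notation and recall how a toric variety is described by its weights. \S~\ref{sec:ci} is the main part. The weights and degrees are chosen in \S~\ref{ssec:weights}, the resulting varieties are studied in \S~\ref{ssec:construction}, the obstruction for smooth fibres is proved in \S~\ref{ssec:smooth}, and \S~\ref{ssec:examples} gives examples, among them a $2$--Fano hypersurface of dimension $19$ and Picard number two. Finally \S~\ref{sec:toric} treats the toric case.

\section{Preliminaries and notation}\label{sec:prelim}

We work over $\C$. Varieties are irreducible and reduced. A \emph{Fano variety} is a normal projective variety whose anticanonical divisor is $\Q$--Cartier and ample. For toric varieties we follow \cite{CLS}.

\subsection{List of notation}\hfill

\smallskip
\begin{tabular}{ll}
$\P(\cE)$ & the bundle of \emph{lines} in a vector bundle $\cE$;\\
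$\xi$ & the class $c_1(\cO_{\P(\cE)}(1))$;\\
$Q=(\q_1,\ldots,\q_n)$ & a weight matrix, with columns $\q_i\in\Z^r$;\\
$\langle Q_J\rangle$ & the cone generated by the columns indexed by $J$;\\
$\Lambda_J$ & the subgroup of $\Z^r$ generated by the same columns;\\
$t^+$ & the number $\max(t,0)$;\\
lci & local complete intersection.
\end{tabular}

\smallskip\noindent
A class and its pull-backs are denoted by the same symbol.

\subsection{Positive Chern characters}\label{ssec:ch}
A projective lci variety $X$, embedded in a smooth variety $Z$, has a virtual tangent bundle $T_Z|_X-N_{X/Z}\in K^0(X)$, which does not depend on the embedding \cite[B.7.6]{Fulton}. Throughout \S~\ref{sec:ci}, $\ch_j(X)$ denotes its $j$--th Chern character. For a complete intersection in a smooth toric variety, the Euler sequence gives formula (\ref{eq:ch}).

In \S~\ref{sec:toric}, $X$ is a $\Q$--factorial projective toric variety with invariant prime divisors $D_1,\ldots,D_n$, and we set $\ch_j(X)=\frac1{j!}\sum_iD_i^j$, as is done in \cite{SS} for $j=2$ up to the factor $\frac12$. For smooth varieties both conventions give the usual Chern character, and in both $\ch_1(X)=-K_X$.

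\begin{definition}
The class $\ch_j(X)$ is \emph{positive} if there are an ample class $A$ and $\varepsilon>0$ such that $\ch_j(X)\cdot V\geq\varepsilon A^j\cdot V$ for every subvariety $V\subseteq X$ of dimension $j$. A Fano variety is \emph{$k$--Fano} if $\ch_j(X)$ is positive for $2\leq j\leq k$.
\end{definition}

Often one only requires $\ch_j(X)\cdot V>0$ for every $V$. Our examples satisfy the stronger condition, while our obstruction rules out the weaker one.

\begin{lemma}\label{lm:positive}
Let $H_1,\ldots,H_r$ be nef classes on $X$ whose sum $A$ is ample. Suppose that $\ch_j(X)$ is given by a form in $H_1,\ldots,H_r$ in which every monomial of degree $j$ has a positive coefficient. Then $\ch_j(X)$ is positive.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the class $\ch_j(X)-\varepsilon A^j$ is a nonnegative combination of products of nef classes.
\end{proof}

\subsection{Weights and chambers}\label{ssec:gale}
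Let $Q=(\q_1,\ldots,\q_n)$ have nonzero columns generating a strongly convex cone in $\R^r$. It defines a diagonal action of $G=(\C^*)^r$ on $\C^n$. Choose an integral point $\omega$ of this cone which lies in no cone generated by fewer than $r$ columns. Call $J\subseteq\{1,\ldots,n\}$ a \emph{feasible basis} if $|J|=r$ and $\omega\in\langle Q_J\rangle$. Let $\widehat Z\subseteq\C^n$ be the set of points whose support contains a feasible basis. We shall use the following standard dictionary.

\begin{proposition}[{\cite[Ch.~14, 15]{CLS}, \cite[\S~3.2, 3.3]{ADHL}}]\label{prop:gale}
Assume that, after deleting any one column of $Q$, the remaining ones generate the group $\Z^r$ and a cone containing $\omega$. Then $Z=\widehat Z/G$ is a $\Q$--factorial projective toric variety of dimension $n-r$, and:
\begin{enumerate}
\item $\Cl(Z)=\Z^r$, the invariant prime divisors have classes $\q_1,\ldots,\q_n$, and $-K_Z=\sum_i\q_i$;
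\item $\Nef(Z)=\bigcap_J\langle Q_J\rangle$ and $\Pic(Z)=\bigcap_J\Lambda_J$, where $J$ runs over the feasible bases;
\item $Z$ is covered by charts $\C^{n-r}/G_J$, one for each feasible basis $J$, where $G_J=\Hom(\Z^r/\Lambda_J,\C^*)$ acts through the characters $\q_i$ with $i\notin J$.
\end{enumerate}
\end{proposition}

\section{Higher Fano complete intersections}\label{sec:ci}

\subsection{Choosing weights and degrees}\label{ssec:weights}
Fix integers $r,k\geq2$ and $m\geq 3$, and set
\begin{equation*}
\delta=m+1\,,\qquad T=k\delta^k\,,\qquad \mu_\nu=T^{2(\nu-1)}\,,\qquad n_\nu=T^{(k-1)^2-\nu^2}\qquad(1\leq\nu\leq k-1)\,.
\end{equation*}

\begin{definition}\label{def:block}
Given two classes $H$ and $A$, a \emph{block of type $(H,A)$} consists of the following data, for $1\leq\nu\leq k-1$:
\begin{itemize}
\item if $\nu$ is even, $n_\nu$ variables of weight $H-\mu_\nu A$;
\item if $\nu$ is odd, $n_\nu$ groups of $m$ variables of weight $H-\mu_\nu A$ and, for each group, one equation of degree $\delta H-\mu_\nu A$.
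\end{itemize}
\end{definition}

For $k=2$ a block is simply given by $m$ variables of weight $H-A$ and one equation of degree $\delta H-A$. In general, the contribution of a block to the right hand side of (\ref{eq:ch}) is
\begin{equation*}
\Phi_j(H,A)=\sum_{a+b=j}\binom jb\,\gamma_{a,b}\,H^aA^b\,,\qquad
\gamma_{a,b}=\sum_{\nu=1}^{k-1}n_\nu\, w_\nu(a)\,(-\mu_\nu)^b\,,
\end{equation*}
where $w_\nu(a)=1$ for even $\nu$ and $w_\nu(a)=m-\delta^a$ for odd $\nu$.

\begin{lemma}\label{lm:gamma}
If $a,b\geq1$ and $a+b\leq k$, then $\gamma_{a,b}>0$.
\end{lemma}

\begin{proof}
We have $n_\nu\mu_\nu^b=C\,T^{-(\nu-b)^2}$, with $C>0$ independent of $\nu$. Since $a\geq1$ and $\delta=m+1$, we have $(-1)^bw_b(a)\geq1$, so the summand with $\nu=b$ is at least $C$. Each of the other $k-2$ summands has absolute value at most $C\delta^k/T=C/k$.
\end{proof}

Let $H_1,\ldots,H_r$ be the standard basis of $\Z^r$ and put $A_i=H_1+\cdots+H_{i-1}$. At \emph{level $i$} we take $s_i$ variables of weight $H_i$ and, if $i\geq2$, also $R_i$ blocks of type $(H_i,A_i)$. The total number of equations is
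\begin{equation*}
c=(R_2+\cdots+R_r)\sum_{\nu\ \mathrm{odd}}n_\nu\,,
\end{equation*}
and the right hand side of (\ref{eq:ch}) becomes
\begin{equation}\label{eq:Pj}
P_j=\sum_{i=1}^rs_iH_i^j+\sum_{i=2}^rR_i\,\Phi_j(H_i,A_i)\,.
\end{equation}

\begin{proposition}\label{prop:multiplicities}
There are positive integers $R_2,\ldots,R_r$ and $s_1,\ldots,s_r\geq c+4$ such that, for $1\leq j\leq k$, every monomial of degree $j$ in $H_1,\ldots,H_r$ has a positive coefficient in $P_j$.
\end{proposition}

\begin{proof}
Consider a monomial of degree $j\leq k$ which is not a pure power, and let $i\geq2$ be the largest index occurring in it. It receives no contribution from the first sum in (\ref{eq:Pj}), nor from blocks of level less than $i$. By Lemma~\ref{lm:gamma}, each block of level $i$ gives it a positive contribution. Hence, once $R_{i+1},\ldots,R_r$ are fixed, all such monomials have positive coefficient for large $R_i$. Choose $R_r,R_{r-1},\ldots,R_2$ in this order. This determines $c$. The coefficient of $H_i^j$ is now $s_i$ plus a constant, so it suffices to take all the $s_i$ large.
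\end{proof}

\subsection{The construction}\label{ssec:construction}
Fix multiplicities as in Proposition~\ref{prop:multiplicities}. The variables are the Cox coordinates of a tower of projective bundles, that is, of a smooth toric variety with a splitting fan in the sense of Batyrev \cite[\S~4]{Batyrev}. Namely, set $Z_1=\P^{s_1-1}$, with hyperplane class $H_1$, and inductively
\begin{equation*}
Z_i=\P(\cE_i)\longrightarrow Z_{i-1}\,,\qquad H_i=c_1\bigl(\cO_{\P(\cE_i)}(1)\bigr)\,,
\end{equation*}
where $\cE_i$ is the direct sum of $\cO^{\oplus s_i}$ and of one copy of $\cO(-\mu_\nu A_i)$ for each variable of weight $H_i-\mu_\nu A_i$. Put $Z=Z_r$. By induction $\cE_i^\vee$ is globally generated, hence so is $H_i$. A curve in $Z$ has positive degree against $H_i$ if $Z_i$ is the first stage in which its image is not a point. Therefore every combination of $H_1,\ldots,H_r$ with positive coefficients is ample.

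Let $n$ be the number of variables. Then $Z=\widehat Z/G$, where $\widehat Z\subseteq\C^n$ is the open set on which some variable of each level is nonzero, and $\widehat Z\to Z$ is a principal $G$--bundle.

Number the groups of variables in Definition~\ref{def:block} by $\alpha=1,\ldots,c$. Let $y_{\alpha,1},\ldots,y_{\alpha,m}$ be the variables of the group $\alpha$ and let $i(\alpha)$ be its level. Choose general sections $g_{\alpha,l}\in H^0(Z,mH_{i(\alpha)})$ and define
\begin{equation}\label{eq:X}
f_\alpha=\sum_{l=1}^my_{\alpha,l}\,g_{\alpha,l}\,,\qquad X=\{f_1=\cdots=f_c=0\}\subseteq Z\,.
\end{equation}
Since $\delta=m+1$, these equations have the degrees prescribed in Definition~\ref{def:block}.

\begin{lemma}\label{lm:local}
The scheme $X$ has pure codimension $c$ in $Z$. Analytically near each of its points, it is the product of a smooth germ and of finitely many copies, possibly none, of the vertex of the quadric cone
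\begin{equation*}
\mathcal K=\{y_1u_1+\cdots+y_mu_m=0\}\subseteq\C^{2m}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Introduce coordinates $u_{\alpha,l}$ on $\C^{cm}$ and put $F_\alpha=\sum_ly_{\alpha,l}u_{\alpha,l}$. For $I\subseteq\{1,\ldots,c\}$, let $\mathcal X_I\subseteq\widehat Z\times\C^{cm}$ be the locus where all the $F_\alpha$ vanish and where the vector $(y_{\alpha,l},u_{\alpha,l})_l\in\C^{2m}$ is zero exactly for $\alpha\in I$. Different $F_\alpha$ involve disjoint sets of variables. Hence $\mathcal X_I$ is smooth and is locally defined by the functions
\begin{equation*}
y_{\alpha,l}\,,\ u_{\alpha,l}\quad(\alpha\in I)\,,\qquad F_\alpha\quad(\alpha\notin I)\,,
\end{equation*}
whose differentials are independent along it.

Let $W$ be the vector space of all tuples $g=(g_{\alpha,l})$. The classes $mH_i$ are globally generated, so the map
\begin{equation*}
\widehat Z\times W\longrightarrow\widehat Z\times\C^{cm}\,,\qquad(z,g)\longmapsto(z,g(z))
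\end{equation*}
is a surjection of vector bundles over $\widehat Z$, hence smooth. Apply generic smoothness to the projections to $W$ of the preimages of the $\mathcal X_I$. It follows that, for general $g$, the map $z\mapsto(z,g(z))$ is transversal to every $\mathcal X_I$. Thus for each point of $\widehat Z$ lying over $X$ there is a set $I$ such that the functions
\begin{equation*}
y_{\alpha,l}\,,\ g_{\alpha,l}\quad(\alpha\in I)\,,\qquad f_\alpha\quad(\alpha\notin I)
\end{equation*}
vanish at that point and have independent differentials there. They are homogeneous, so in a local trivialization of $\widehat Z\to Z$ they give part of a coordinate system on $Z$. In these coordinates the equations (\ref{eq:X}) define the product of $\mathcal K^{|I|}$ and a smooth germ.
\end{proof}

\begin{lemma}\label{lm:class}
The scheme $X$ is a normal variety, and $\Cl(X)$ is freely generated by $H_1,\ldots,H_r$.
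\end{lemma}

\begin{proof}
Let $\mathcal R$ be the quotient of the Cox ring of $Z$ by $(f_1,\ldots,f_c)$. Put $\overline X=\Spec\mathcal R\subseteq\C^n$ and $\widehat X=\overline X\cap\widehat Z$. The complement of $\widehat Z$ has codimension at least $\min_i s_i\geq c+4$ in $\C^n$, while each component of $\overline X$ has codimension at most $c$. So each component meets $\widehat Z$, and Lemma~\ref{lm:local} shows that $\overline X$ is a complete intersection. Moreover $\overline X\setminus\widehat X$ has codimension at least $4$ in $\overline X$, and the singular locus of $\widehat X$ has codimension at least $2m-1\geq5$. Hence $\overline X$ is regular in codimension $3$, and in particular normal.

Assigning rapidly increasing positive degrees to $H_1,\ldots,H_r$ gives every variable a positive degree. Thus $\mathcal R$ is positively graded, so $\overline X$ is connected, $\mathcal R$ is a domain, and its units are constant. By a theorem of Grothendieck, a local complete intersection ring which is factorial in codimension at most $3$ is factorial \cite[Exp.~XI, Cor.~3.14]{SGA2}. A positively graded normal $\C$--algebra has the same class group as its localization at the irrelevant maximal ideal \cite[Cor.~10.3]{Fossum}. Therefore $\mathcal R$ is factorial.

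Since $\widehat X\to X$ is a principal $G$--bundle, $X$ is a normal variety and its Weil divisors correspond to the $G$--invariant Weil divisors of $\overline X$. Each of the latter is the divisor of a homogeneous element of the fraction field of $\mathcal R$, unique up to a scalar. This element has degree zero exactly when the divisor is principal on $X$. The degree thus gives an injective homomorphism $\Cl(X)\to\Z^r$, which sends $H_i|_X$ to $H_i$.
\end{proof}

We can now prove the first part of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:lci}
For all $r,k\geq2$ and $m\geq3$, the variety $X$ defined in \emph{(\ref{eq:X})} is a locally factorial, terminal, lci, $k$--Fano variety of Picard number $r$. Its singular locus has codimension at least $2m-1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:class} we have $\Pic(X)=\Cl(X)\cong\Z^r$, so $X$ is locally factorial. By Lemma~\ref{lm:local} it is lci, with singular locus of codimension at least $2m-1$. Blowing up the vertex resolves $\mathcal K$, with discrepancy $2m-3>0$. The product of these blow-ups resolves a product of copies of $\mathcal K$, with the same discrepancies. So $X$ is terminal.

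By (\ref{eq:ch}) we have $j!\,\ch_j(X)=P_j$. Proposition~\ref{prop:multiplicities} shows that $-K_X=P_1$ is ample. Together with Lemma~\ref{lm:positive}, it shows that $\ch_j(X)$ is positive for $2\leq j\leq k$. Finally, on a terminal Fano variety the Picard number is the rank of the Picard group, which is $r$.
\end{proof}

\subsection{Fibrations with smooth general fibre}\label{ssec:smooth}
The varieties just constructed are fibred in complete intersections. We now show that this is incompatible with positivity of $\ch_2$ if the general fibre is smooth. The argument takes place over a rational curve in the base, so we first consider the following situation.

Let $\cE=\bigoplus_{i=1}^N\cO(-\beta_i)$ be a vector bundle on $\P^1$, with $N\geq2$, and let $H$ be the class of a fibre of $\P(\cE)$. The fibre coordinate $x_i$ has weight $\xi-\beta_iH$. Let $f_1,\ldots,f_c$ be forms of degrees $\delta_j(\xi-\theta_jH)$, where $c\geq0$, $\delta_j\geq1$ and $\delta_j\theta_j\in\Z$. The coefficient of a monomial $x_{i_1}\cdots x_{i_{\delta_j}}$ in $f_j$ is a binary form of degree $\beta_{i_1}+\cdots+\beta_{i_{\delta_j}}-\delta_j\theta_j$. So this monomial can occur only if
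\begin{equation}\label{eq:monomial}
\beta_{i_1}+\cdots+\beta_{i_{\delta_j}}\geq\delta_j\theta_j\,.
\end{equation}
Put $D=\sum_j\delta_j^2$ and
\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma&=\sum_i(\xi-\beta_iH)^2-\sum_j\delta_j^2(\xi-\theta_jH)^2\\
&=(N-D)\,\xi^2+2\Bigl(\deg\cE+\sum_j\delta_j^2\theta_j\Bigr)\,\xi H\,.
\end{split}
\end{equation}
Two operations will be used. A base change $\P^1\to\P^1$ multiplies all the $\beta_i$ and $\theta_j$ by its degree. Replacing $\cE$ by $\cE(e)$ subtracts $e$ from all the $\beta_i$ and $\theta_j$, and changes neither $\P(\cE)$ nor the class $\Gamma$.

The first lemma is a variant, for complete intersections, of the stability of smooth hypersurfaces \cite[Prop.~4.2]{GIT}.

\begin{lemma}\label{lm:stability}
Assume that $c\geq1$, that all $\delta_j\geq2$, and that in some fibre of $\P(\cE)$ the forms $f_j$ cut out a smooth subscheme $F$ of codimension $c$. Let $\theta=\max_j\theta_j$. Then
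\begin{equation*}
\sum_{i=1}^N(\beta_i-\theta)+\sum_{j=1}^c(\theta-\theta_j)\geq0\,.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $\theta=\theta_c$. For a real number $t<\theta$ put
\begin{equation*}
\ell(t)=\#\{i\mid\beta_i\leq t\}\,,\quad c(t)=\#\{j\mid\theta_j\leq t\}\,,\quad u(t)=\#\{i\mid\beta_i\geq2\theta-t\}\,.
\end{equation*}
In the given fibre consider the linear space $\Pi=\{x_i=0\ \text{for}\ \beta_i>t\}$, of dimension $\ell(t)-1$. By (\ref{eq:monomial}), every $f_j$ with $\theta_j>t$ vanishes on $\Pi$. For the same reason, $\partial f_c/\partial x_i$ vanishes on $\Pi$ unless $\beta_i+(\delta_c-1)t\geq\delta_c\theta$, and this inequality implies
\begin{equation*}
\beta_i\geq\theta+(\delta_c-1)(\theta-t)\geq2\theta-t\,.
\end{equation*}
Hence the set of points of $F\cap\Pi$ at which $df_c=0$ is cut out in $\Pi$ by at most $c(t)+u(t)$ forms of positive degree. This set is empty because $F$ is smooth of codimension $c$. Therefore $\ell(t)\leq c(t)+u(t)$. Integrating over $t\in(-\infty,\theta)$ gives
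\begin{equation*}
\sum_i(\theta-\beta_i)^+\leq\sum_j(\theta-\theta_j)+\sum_i(\beta_i-\theta)^+\,,
\end{equation*}
which is the assertion.
\end{proof}

The second lemma produces a ruled surface by counting constants, as in the theorem of Tsen and Lang \cite{Lang}.

\begin{lemma}\label{lm:scroll}
Assume that $N>D$, that $\delta_j\geq2$ and $\theta_j\leq0$ for all $j$, and that $\deg\cE=\sum_j\delta_j^2|\theta_j|$. Then there is a subbundle $\cG\subseteq\cE$ of rank two and nonnegative degree such that all the $f_j$ vanish on $\P(\cG)$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $h^0(\cE)\geq\deg\cE+N$. For $u\in H^0(\cE)$, the binary form $f_j(u)$ has degree $\delta_j|\theta_j|$. So the vanishing of all the $f_j(u)$ amounts to
\begin{equation*}
\sum_j(\delta_j|\theta_j|+1)<\deg\cE+N
\end{equation*}
homogeneous equations, and there is a nonzero solution. Its saturation is a subbundle $\cO(a)\subseteq\cE$, with $a\geq0$, on which all the $f_j$ vanish. From now on $u\in H^0(\cE(-a))$ denotes the section defining this subbundle.

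Let $U$ be a complement of $u\cdot H^0(\cO(2a))$ in $H^0(\cE(a))$. Then
\begin{equation}\label{eq:unknowns}
\dim U\geq\deg\cE+(N-2)a+N-1\,.
\end{equation}
For $v\in U$ and $1\leq b\leq\delta_j$, let $f_{j,b}(v)$ be the polarization of $f_j$ which has degree $\delta_j-b$ in $u$ and degree $b$ in $v$. It is a section of $\cO\bigl(\delta_j|\theta_j|+(2b-\delta_j)a\bigr)$. Since
\begin{equation*}
\sum_{b=1}^{\delta_j}(2b-\delta_j)^+\leq\delta_j+(\delta_j-1)(\delta_j-2)\leq\delta_j^2-2\,,
\end{equation*}
the vanishing of all the $f_{j,b}(v)$ amounts to at most
\begin{equation}\label{eq:conditions}
\deg\cE+(D-2c)a+\sum_j\delta_j
\end{equation}
homogeneous equations of positive degree on $U$. We have $D-2c\leq N-2$ and $\sum_j\delta_j<N-1$. Indeed, for $c=0$ this says that $N\geq2$, and for $c\geq1$ it follows from $\sum_j\delta_j<D\leq N-1$. Thus (\ref{eq:conditions}) is smaller than the right hand side of (\ref{eq:unknowns}), and there is a nonzero solution $v\in U$.

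Since $\cO(a)$ is saturated in $\cE$ and $v\notin u\cdot H^0(\cO(2a))$, the map of sheaves $(u,v):\cO(a)\oplus\cO(-a)\to\cE$ is injective. The saturation $\cG$ of its image has the required properties.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $B$ be a projective lci variety covered by rational curves, and let $\pi:\P(\cE)\to B$ be a projective bundle. Let $X\subseteq\P(\cE)$ be a Fano variety of codimension $c\geq0$, which is the zero scheme of sections $f_j$ of $\cO(\delta_j)\otimes\pi^*\cM_j$, where $1\leq j\leq c$, $\delta_j\geq1$ and $\cM_j\in\Pic(B)$. If the general fibre of $X\to B$ is smooth of positive dimension, then $X$ contains a surface $S$ with $\ch_2(X)\cdot S\leq0$.
\end{theorem}

\begin{proof}
Choose a nonconstant map $\P^1\to B$ through a general point, and let $F$ be the fibre of $X$ over that point. Pull back $\cE$ and the $f_j$, and use the notation introduced at the beginning of this subsection. The zero locus $Y$ of the pulled back forms maps finitely to $X$. Since $\ch_2(B)$ pulls back to zero on $\P^1$, the relative Euler sequence shows that $2\ch_2(X)$ pulls back to $\Gamma|_Y$. So it is enough to find, possibly after a further base change, a nonzero effective $2$--cycle $S$ on $Y$ with $\Gamma\cdot S\leq0$.

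First we remove the linear equations. They define a map
\begin{equation*}
\cE\longrightarrow\bigoplus_{\delta_j=1}\cO(-\theta_j)\,,
\end{equation*}
which is surjective at the point lying under $F$. Its kernel $\cE_0$ is a subbundle of degree at least $\deg\cE+\sum_{\delta_j=1}\theta_j$. Replace $\cE$ by $\cE_0$ and discard the linear equations. This changes neither $F$ nor $N-D$, and can only shrink $Y$. By (\ref{eq:Gamma}), it adds to $\Gamma$ a nonnegative multiple of $\xi H$, a class which is nonnegative on effective $2$--cycles. So we may assume that all $\delta_j\geq2$. There are three cases.

(a) Assume $N\leq D$ and $\dim F\geq2$. Any surface $S\subseteq F$ satisfies $\Gamma\cdot S=(N-D)\deg S\leq0$.

(b) Assume $N\leq D$ and $\dim F=1$, so that $N=c+2$ and $c\geq1$. Since $-K_X$ is ample, $N>\sum_j\delta_j\geq2c$. Hence $c=1$, $\delta_1=2$ and $N=3$. After a base change and a twist we may assume $\theta_1=0$. Lemma~\ref{lm:stability} then gives $\beta:=\sum_i\beta_i\geq0$. The divisor $S=Y$ has class $2\xi$. From $\xi^3=\beta$ and $\xi^2H=1$ we get
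\begin{equation*}
\Gamma\cdot S=(-\xi^2-2\beta\,\xi H)\cdot2\xi=-6\beta\leq0\,.
\end{equation*}

(c) Assume $N>D$. After a base change, the number
\begin{equation*}
e=\frac{\sum_i\beta_i-\sum_j\delta_j^2\theta_j}{N-D}
\end{equation*}
is an integer, and after a twist it is zero. Then $\deg\cE=-\sum_j\delta_j^2\theta_j$ and $\Gamma=(N-D)\xi^2$. If $c\geq1$ and $\theta=\max_j\theta_j$, Lemma~\ref{lm:stability} gives
\begin{equation*}
-(N-D)\theta=\sum_i(\beta_i-\theta)+\sum_j\delta_j^2(\theta-\theta_j)\geq\sum_i(\beta_i-\theta)+\sum_j(\theta-\theta_j)\geq0\,.
\end{equation*}
So all $\theta_j\leq0$, and Lemma~\ref{lm:scroll} applies. The surface $S=\P(\cG)$ lies in $Y$, and $\Gamma\cdot S=-(N-D)\deg\cG\leq0$.
\end{proof}

\begin{corollary}
Let $Z\to B$ be a projective bundle over a smooth projective variety, and let $X\subseteq Z$ be a smooth complete intersection of arbitrary effective divisors. If $X$ dominates $B$ and $\dim X>\dim B>0$, then $X$ is not $2$--Fano.
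\end{corollary}

\begin{proof}
Each of the divisors dominates $B$, so it has positive degree on the fibres. The general fibre of $X\to B$ is smooth by generic smoothness. If $X$ is Fano, it is rationally connected \cite{Campana,KMM}, so $B$ is covered by rational curves. Now apply Theorem~\ref{thm:smooth}.
\end{proof}

\subsection{Examples}\label{ssec:examples}

\begin{example}
Take $r=k=2$, $m=3$, $R_2=1$, $s_1=5$ and $s_2=14$. The weight matrix of $Z$ is
\begin{equation*}
Q=\Biggl(\ \overbrace{\begin{matrix}1&\cdots&1\\0&\cdots&0\end{matrix}}^{5}\quad
\overbrace{\begin{matrix}0&\cdots&0\\1&\cdots&1\end{matrix}}^{14}\quad
\begin{matrix}-1&-1&-1\\1&1&1\end{matrix}\ \Biggr)\,,
\end{equation*}
and $X=\{y_1g_1+y_2g_2+y_3g_3=0\}$ is a hypersurface of dimension $19$. Its degree $4H_2-H_1$ lies outside the chamber $\langle H_1,H_2\rangle$. We find $-K_X=3H_1+13H_2$ and
\begin{align*}
2\ch_2(X)&=5H_1^2+14H_2^2+3(H_2-H_1)^2-(4H_2-H_1)^2\\
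&=7H_1^2+2H_1H_2+H_2^2\,.
\end{align*}
So $X$ is a locally factorial terminal $2$--Fano variety of Picard number two. Its singular locus is the product of $\P^4$ and a smooth intersection of three cubics in $\P^{13}$. It has codimension $5$, and $X$ has a transversal ordinary double point along it.

The fibres of $X\to\P^4$ are singular quartics in $\P^{16}$. Over a line in $\P^4$, fourteen of the $\beta_i$ are $0$, three are $1$, and $\theta=\frac14$. Thus $\sum_i(\beta_i-\theta)=-\frac54$, and it is precisely the inequality of Lemma~\ref{lm:stability} which fails.
\end{example}

\begin{example}
Let $F\subseteq\P^{N-1}$ be a smooth hypersurface of degree $d\geq2$ with $d^2<N$, and let $X=\P^1\times F$. Then $2\ch_2(X)=(N-d^2)\xi^2$ is nonnegative on every surface. So the inequality in Theorem~\ref{thm:smooth} cannot be made strict.
\end{example}

\section{Higher Fano toric varieties}\label{sec:toric}

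In the toric case there are no equations to work with, and we make the weights on the rays of the chamber very long instead. Fix $r\geq2$, let $\e_1,\ldots,\e_r$ be the standard basis of $\Z^r$, and put
\begin{equation*}
L=\e_1+\cdots+\e_r\,,\qquad\ba_i=\e_i+L\,,\qquad\text{so that}\quad\ba_1+\cdots+\ba_r=(r+1)L\,.
\end{equation*}
Set $\kappa=2(r+1)!-(r+1)$ and choose an integer $M>\kappa r(r+2)^2$. Let $Q$ be the weight matrix which has, for each $i$, the column $\e_i$ repeated $\kappa M$ times and the column $M\ba_i$ once. We say that these columns have \emph{type $i$}. Take $\omega=L$.

\begin{lemma}\label{lm:bases}
No cone generated by fewer than $r$ columns of $Q$ contains $L$. The feasible bases are the sets consisting of one column of each type, and the intersection of their cones is $\langle\ba_1,\ldots,\ba_r\rangle$.
\end{lemma}

\begin{proof}
In the basis $\ba_1,\ldots,\ba_r$ of $\R^r$, all the coordinates of $L$ are positive. On the other hand $\e_i=\ba_i-L$, so the only positive coordinate of a column of type $i$ is the $i$--th. Hence a set of columns whose cone contains $L$ includes every type.

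Conversely, choose $M\ba_i$ for $i$ in a subset $I\subseteq\{1,\ldots,r\}$, and $\e_i$ for $i\notin I$. We have
\begin{equation}\label{eq:L}
\sum_{i\in I}\ba_i+\sum_{i\notin I}\e_i=(|I|+1)L\,.
\end{equation}
So the cone of these columns contains $L$, and hence all the $\ba_i$. For $I=\{1,\ldots,r\}$ it equals $\langle\ba_1,\ldots,\ba_r\rangle$.
\end{proof}

The hypotheses of Proposition~\ref{prop:gale} hold, because each $\e_i$ occurs at least twice. Let $X$ be the resulting toric variety, of dimension $r\kappa M$.

\begin{theorem}\label{thm:toric}
The variety $X$ is a $\Q$--factorial, Gorenstein and terminal toric Fano variety with $\Cl(X)\cong\Z^r$. Its singular locus has codimension at least $\kappa M$, and $\ch_j(X)$ is positive for $1\leq j\leq\dim X$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:gale} and Lemma~\ref{lm:bases}, $X$ is $\Q$--factorial with class group $\Z^r$, the classes $\ba_i$ are nef, and $L$ is ample. Moreover
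\begin{equation*}
-K_X=\kappa ML+M(r+1)L=2M(r+1)!\,L\,,
\end{equation*}
so $X$ is Fano.

Let $J$ be a feasible basis and let $I$ be as in the proof of Lemma~\ref{lm:bases}. By (\ref{eq:L}), the lattice $\Lambda_J$ contains $M(|I|+1)L$, hence $-K_X$. Therefore $X$ is Gorenstein. The lattice $\Lambda_J$ then also contains $M(|I|+1)\e_i$ for every $i$, so each element of $G_J$ has order at most $M(r+1)$. A nontrivial $g\in G_J$ is nontrivial on some $\e_i$, necessarily with $i\in I$. Thus $g$ acts on the chart of $J$ with at least $\kappa M$ eigenvalues different from $1$. This gives the bound on the singular locus. It also shows that $g$ is not a quasi-reflection and that its age is at least
\begin{equation*}
\frac{\kappa M}{M(r+1)}=\frac{\kappa}{r+1}>1\,.
\end{equation*}
By the Reid--Tai criterion \cite[(4.11)]{Reid}, $X$ is terminal.

It remains to prove positivity, for $j\geq2$, of
\begin{equation*}
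j!\,\ch_j(X)=M^j\sum_{i=1}^r\ba_i^{\,j}+\kappa M\sum_{i=1}^r\e_i^{\,j}\,.
\end{equation*}
Let $V\subseteq X$ be an invariant subvariety of dimension $j$. The invariant prime divisors of classes $\e_1,\ldots,\e_r$ have only one point in common. So one of them, say of class $\e_l$, does not contain $V$. Since $\ba_l$ and $L$ are nef,
\begin{equation*}
(\ba_l^{\,j}-L^j)\cdot V=\sum_{h=0}^{j-1}\ba_l^{\,h}L^{j-1-h}\,\e_l\cdot V\geq0\,,
\end{equation*}
whence $\sum_i\ba_i^{\,j}\cdot V\geq L^j\cdot V$. On the other hand $\e_i=\ba_i-L$, and $(r+1)L-\ba_i$ is nef. Therefore
\begin{equation*}
|\e_i^{\,j}\cdot V|\leq(\ba_i+L)^j\cdot V\leq(r+2)^jL^j\cdot V\,.
\end{equation*}
Combining the two estimates, we get
\begin{equation}\label{eq:estimate}
j!\,\ch_j(X)\cdot V\geq\bigl(M^j-\kappa Mr(r+2)^j\bigr)\,L^j\cdot V\,.
\end{equation}
The coefficient is positive, because the choice of $M$ gives
\begin{equation*}
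\Bigl(\frac M{r+2}\Bigr)^j\geq\Bigl(\frac M{r+2}\Bigr)^2>\kappa Mr\,.
\end{equation*}
Every effective cycle on a projective toric variety is rationally equivalent to an effective invariant cycle \cite{FMSS}. Hence (\ref{eq:estimate}) holds for every subvariety $V$ of dimension $j$.
\end{proof}

Taking $M\geq p$ gives the last part of Theorem~\ref{thm:intro}. No attempt has been made to minimize the dimension. Notice that the rays of the chamber $\langle\ba_1,\ldots,\ba_r\rangle$ lie in the interior of the effective cone $\langle\e_1,\ldots,\e_r\rangle$. So every nonzero nef class on $X$ is big and, unlike the varieties of \S~\ref{ssec:construction}, these examples admit no nontrivial fibration.

\end{document}
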